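# Conditional probability and Jordan algebras without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niestegge proved that a quantum logic with unique conditional probabilities generates a JBW-algebra if it satisfies a symmetry axiom and two axioms on the existence of observables. We replace all three axioms by one inequality between conditional probabilities, which is necessary and sufficient. The proof removes the spectrality hypothesis from the Iochum–Shultz characterization of JBW-algebras. We also construct orthomodular lattices with unique conditional probabilities whose order-unit spaces are not JBW-algebras. This answers a question of Niestegge.

## 1. Background and results

Let V be a complete base-norm space with base S, and let A = V\* be the dual order-unit space. *Normal* means weak\*-continuous. A bounded operator D is an *order derivation* if exp(tD) is positive for all real t.

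We use the definitions of [N1]. Let E be a system of events, and let S be the set of its finitely additive, σ-additive or completely additive states. A *conditional probability* of μ under e is a state μ_e ∈ S with μ_e(f) = μ(f)/μ(e) for all f ⊥ e′. The system E is an *S-UCP space* if S separates events and μ_e exists uniquely whenever μ(e) > 0.

In this case V = lin S is a base-norm space. It is complete because S is closed under countable convex combinations. By [N1, Theorem 3.2], the events span a weak\*-dense subspace of A = V\*, and

$$\mu(U_ex)=\mu(e)\mu_e(x)$$

defines normal positive projections with U_e1 = e, U_eU_{e′} = 0, and U_ef = f for f ⊥ e′. Put T_e = (I + U_e − U_{e′})/2.

### Previous results

Theorem 5.1 of [N1] assumes σ-additive or completely additive states and three axioms:

- **(A1)** T_ef = T_fe for all events e, f.
- **(A2)** Each U_ef represents an observable, that is, has a spectral measure with values in E.
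- **(A3)** Sums of bounded observables are represented by observables.

It concludes that A is a JBW-algebra and that E is weak\*-dense among its projections. The paper notes that no UCP space is known for which A is not a JBW-algebra.

In [N2], Jordan structure is derived from absence of third-order interference, a Hahn–Jordan property, power-associativity and positivity of squares. In [N3], the inequality (B−) below is shown to be equivalent to *ellipticity*, meaning that each U_e − U_{e′} is an order derivation. It is shown there to imply (A1) and absence of third-order interference, but not Jordan structure.

Iochum and Shultz proved that ellipticity together with spectral duality characterizes JBW-algebras [IS; AS, Theorem 9.48]. Bunce and Wright applied this to quantum logics [BW]. Jenčová and Pulmannová obtained Jordan criteria under the weaker comparability property, which is still a spectral assumption [JP]. Roelands and Tiersma characterize JB-algebras by a different hypothesis, a gauge-reversing bijection of the whole open cone [RT]. Recent models of higher-order interference [AMS] use a fixed Boolean family of filters, and their state spaces are larger than the state space of that Boolean algebra.

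### New results

For events e, f and μ ∈ S, write w = μ(e)μ_e(f) and w′ = μ(e′)μ_{e′}(f). A term is zero if its conditioning event has probability zero. Consider the two-slit bounds

$$\text{(B−)}\quad \sqrt{\mu(f)}\ge\bigl|\sqrt w-\sqrt{w'}\bigr|,\qquad\qquad \text{(B+)}\quad \sqrt{\mu(f)}\le\sqrt w+\sqrt{w'}.$$

**Theorem 1.** *For an S-UCP space, with any of the three choices of S, the following are equivalent.*

1. *A, with its given order and unit, is a JBW-algebra in which every event is a projection.*
2. *(B−) holds for all e, f, μ.*
3. *(B+) holds for all e, f, μ.*

*In that case U_e is the Lüders map x ↦ {e,x,e}.*

Theorem 1 follows from a result about order-unit spaces. An *elliptic pair* consists of normal positive projections U, U′ such that

$$UU'=U'U=0,\qquad U1+U'1=1,\qquad U-U'\text{ is an order derivation}.$$

We call U1 the *unit* of the pair.

**Theorem 2.** *If the units of the elliptic pairs span a weak\*-dense subspace of A, then A is a JBW-algebra. Each such unit e = U1 is a projection, and U = {e,·,e}.*

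The converse is standard. Thus the spectrality hypothesis of Iochum and Shultz can be replaced by the condition that the units separate states.

**Corollary 3.** *The full conclusion of [N1, Theorem 5.1], including density, follows from (A3) together with any one of (A1), (B−), (B+). In particular, (A2) is redundant.*

Section 3 gives a UCP space covered by Theorem 1 that violates both (A2) and (A3). It also shows that density cannot be added to Theorem 1.

**Theorem 4.** *Let K₀ be a nonempty finite-dimensional compact convex set. There is a countable complete orthomodular lattice E of height four such that:*

1. *E is a UCP space, and all its states are completely additive;*
2. *its state space is strong: if μ(e) = 1 implies μ(f) = 1, then e ≤ f;*
3. *K₀ is a face and an affine retract of its state space;*
4. *E exhibits third-order interference.*

*If K₀ is a square, then A is not a JBW-algebra.*

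We do not decide whether (A1) alone implies the conditions of Theorem 1. We do not claim (A2) or (A3) for the lattices of Theorem 4.

## 2. Proof of Theorem 2

Let 𝔤 be the set of normal order derivations. The Lie product and commutator formulas show that 𝔤 is a norm-closed Lie algebra. Put 𝔨 = {K ∈ 𝔤 : K1 = 0}.

For an elliptic pair write

$$e=U1,\quad P=I-U-U',\quad T=U+\tfrac12P,\quad A_1=UA,\quad H=PA,\quad A_0=U'A.$$

Then T ∈ 𝔤. Without a spectral theorem, there is no immediate bound on the product suggested by the operators T. We first construct multiplication operators on a subalgebra, and prove the bound afterwards.

### Step 1. Multiplication operators

Let D ∈ 𝔤 and x ≥ 0. The positive function t ↦ U′exp(tD)Ux vanishes at zero, so its derivative does too. Hence U′DU = 0, and likewise UDU′ = 0. Therefore D = D⁻ + D⁰ + D⁺, where

$$D^-=PDU+U'DP,\qquad D^+=UDP+PDU',$$

and D⁰ preserves A₁, H and A₀. These are the components of D for the eigenvalues −½, 0, ½ of ad T. They therefore belong to 𝔤.

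Let 𝔤⁻ be the eigenspace for −½. It is abelian, since −1 is not an eigenvalue of ad T on 𝔤.

Call D, D̃ ∈ 𝔤 *matched* if [D,D̃]1 = 0. The operators T, T̃ of any two elliptic pairs are matched. This fact is due to Iochum and Shultz (see also [N3, Lemma 4]), and the proof is short. Put d = [T̃,T]1 = T̃e − Tẽ. The relations just proved give Ud = U′d = 0, so Td = d/2. By symmetry T̃d = d/2. Hence exp(t[T̃,T])1 = 1 + td is positive for all t, and d = 0.

Let 𝔮 consist of the elements of 𝔤 matched with every such T. Let 𝔭 consist of those matched with every element of 𝔮. Then each T lies in 𝔭, and 𝔭 ⊆ 𝔮. Both spaces are closed and invariant under conjugation by exp 𝔨. They are therefore invariant under ad 𝔨.

If D ∈ 𝔮, then De = TD1 for every elliptic pair. By density, D is determined by y = D1, and we write D = T_y. Put J = 𝔭1 and J′ = 𝔮1. Both are weak\*-dense. For b ∈ J, y ∈ J′ and K ∈ 𝔨,

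$$T_by=T_yb,\qquad [T_b,T_y]\in\mathfrak k,\qquad [K,T_y]=T_{Ky}.\tag{1}$$

Take K = [T,T_y]. Then Ke = (T² − T)y = −Py/4, so (ad T)²T_y = T_{Py}/4 ∈ 𝔭. Consequently

$$Py\in J,\qquad T_{Py}=T_y^-+T_y^+,\qquad T_{y-Py}=T_y^0,\qquad T_y^-1=\tfrac12Py.\tag{2}$$

### Step 2. Every v ∈ H equals N1 for a unique N ∈ 𝔤⁻

An element N ∈ 𝔤⁻ maps A₁ → H → A₀ → 0. Its exponential plays the role of a Frobenius transformation of a symmetric cone. The operator N²/2 = U′exp(N)U is positive. For μ ∈ S, the formula

$$\langle N,\tilde N\rangle_\mu=\tfrac12\mu(N\tilde N1)$$

therefore defines a symmetric positive semidefinite form on 𝔤⁻. For x ∈ A we have

$$|\mu(N\tilde Nx)|\le2\|x\|\|N\|_\mu\|\tilde N\|_\mu,\qquad |\mu(Nx)|\le4\|x\|\|N\|_\mu.\tag{3}$$

The first inequality follows from positivity of N² and polarization. For the second, suppose first that 0 ≤ x ≤ 1. The quadratic polynomial μ(exp(tN)x) is nonnegative, so |μ(Nx)| ≤ 2‖N‖_μ. For ‖x‖ ≤ 1, apply this to (1 ± x)/2.

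With v = N1, (3) gives ‖N‖_μ ≤ 2‖v‖ and ‖N‖ ≤ 8‖v‖. Thus v determines N. Write N = N_v, and transfer the forms to H₀ = 𝔤⁻1. By (2), H₀ is weak\*-dense in H. We show that H₀ = H.

Let ℋ_μ be the Hilbert space obtained from H₀ and ⟨·,·⟩_μ. By (3), v ↦ ½μ∘N_v extends to an operator Φ_μ: ℋ_μ → V of norm at most 2. Its adjoint j_μ: A → ℋ_μ is weak\*-to-weak continuous and restricts to the canonical map on H₀.

Fix w ∈ H. For finite F ⊆ S, consider the map x ↦ (μ(x), j_μx)_{μ∈F}. The image of w lies in the weak closure, hence the norm closure, of the image of H₀. So there is a net v_α in H₀ such that v_α → w weak\*, and j_μv_α → j_μw in norm for every μ ∈ S.

It follows that μN_{v_α} converges in V to 2Φ_μj_μw, which has norm at most 8‖w‖. These limits define a bounded linear operator on V. Let N be its adjoint. Then N1 = w, and N maps A₁ → H → A₀ → 0.

By (3), the double net μN_{v_α}N_{v_β} is Cauchy in V. Its iterated limit is μN², so μN_{v_α}² → μN². Hence exp(tN) = I + tN + t²N²/2 is a pointwise weak\* limit of positive operators. Thus N ∈ 𝔤⁻ and w ∈ H₀.

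For x ∈ A₁ define ρ(x): H → H by

$$\rho(x)v=N_vx.$$

This expression is separately weak\*-continuous, because μ(N_vx) = 2⟨j_μv, j_μx⟩. Also ρ(e) = I.

The estimates above show that sup_μ ‖v‖_μ is an equivalent norm on H. In this norm, (3) gives ‖ρ(x)‖ ≤ ‖x‖. A Neumann series now shows that

$$\rho(x)\text{ is invertible if }x\in A_1\text{ and }x\ge\varepsilon e\text{ for some }\varepsilon>0.\tag{4}$$

Interchanging U and U′ gives operators ρ′(z) on H for z ∈ A₀.

### Step 3. J is invariant under U

Fix b ∈ J. Put a = Ub, a′ = U′b and D = T_b⁰ = T_{a+a′} ∈ 𝔭. By (1) and (2), for y ∈ J′,

$$DUy=T_y^0a,\qquad D|_H=\tfrac12\bigl(\rho(a)+\rho'(a')\bigr).\tag{5}$$

The second identity holds first on PJ′, and then on H by density.

For v ∈ H, the operator [D,N_v] belongs to 𝔤⁻ and sends 1 to Dv − ρ(a)v. It is thus N_{Dv−ρ(a)v}. Evaluating at x ∈ A₁ and using (5) gives

$$\rho(Dx)=\tfrac12\bigl(\rho(a)\rho(x)+\rho(x)\rho(a)\bigr)+\tfrac12[\rho'(a'),\rho(x)].$$

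For x = Uy with y ∈ J′, the left side is ρ(T_y⁰Ub). Both sides, applied to a fixed vector, are then weak\*-continuous in b. So the identity extends to all b ∈ A. Taking b ∈ A₀, and then using density in x, we obtain

$$[\rho'(A_0),\rho(A_1)]=0,\qquad \rho(Dx)=\tfrac12\bigl(\rho(a)\rho(x)+\rho(x)\rho(a)\bigr).\tag{6}$$

Define the normal operator

$$\Delta=DU+\tfrac12\rho(a)P.$$

Then [Δ,N_v] = −½N_{ρ(a)v}. On A₁ this is (6). On w ∈ H it follows from N_vN_wa = N_wN_va = N_{ρ(a)v}w. On A₀ both sides vanish. Hence conjugation by exp(tΔ) preserves 𝔤⁻.

Let x ≥ ε1. By (4) we may put v = ρ(Ux)⁻¹Px. The positive element z = exp(−N_v)x has Pz = 0. Therefore

$$\exp(t\Delta)z=\exp(tD)Uz+U'z\ge0.$$

For some N ∈ 𝔤⁻ we have exp(tΔ)x = exp(N)exp(tΔ)z, which is positive. Such x are dense in the positive cone, so Δ ∈ 𝔤.

Finally, Δ1 = a, and Δy = T_y⁰a + T_y⁻a = T_ya for every y ∈ J′. Thus Δ ∈ 𝔭, Ub ∈ J and T_{Ub} = Δ. We record the formula

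$$T_{Ub}y=UT_bUy-2[T,T_y]Ub.\tag{7}$$

### Step 4. A dense Jordan algebra

Let B be the smallest subspace that contains 1 and is invariant under 𝔨 and under the projections of all elliptic pairs. It contains all their units. By Steps 1 and 3, B ⊆ J.

The subspace {b ∈ B : T_bB ⊆ B} contains 1. It has the same invariance properties, by (1) and (7), so it equals B. Thus xy = T_xy makes B a commutative unital algebra. By (1), each [T_x,T_w] is a derivation of B.

For x, y, z ∈ B put

$$\Gamma(x,y,z)=[T_x,T_{yz}]+[T_y,T_{zx}]+[T_z,T_{xy}].$$

With K = [T_x,T_w], direct expansion gives the standard identity for Lie triple algebras:

$$\Gamma(x,y,z)w-\Gamma(w,y,z)x=K(yz)-y(Kz)-z(Ky)=0.$$

So Γ(x,y,z)w is symmetric in all four variables.

Fix an elliptic pair. Call the elements of B ∩ A₁ and B ∩ A₀ *even*, and those of B ∩ H *odd*. By (2), T_y commutes with T for even y, and a product of two odd elements lies in A₁ + A₀. By (6) and the formula for Δ, T_y commutes with T_z when y ∈ B ∩ A₁ and z ∈ B ∩ A₀.

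These facts give Γ(e,y,z) = 0 whenever y and z have the same parity. Among three even or odd elements, two have the same parity. By symmetry and linearity, Γ(y,z,w)e = 0 for all y, z, w ∈ B.

The operator Γ(y,z,w) is normal and kills every unit e, so it is zero. In particular [T_x,T_{x²}] = 0. Thus B is a Jordan algebra.

### Step 5. The norm closure of B is a JB-algebra

We adapt the classical pure-state argument for commutative ordered algebras. Fix a ∈ B, and let C be the norm closure of the associative algebra ℝ[a], with the order inherited from A.

For c ∈ ℝ[a], let L_c be the restriction of T_c to C. Then L_cL_d = L_{cd}, and exp L_c is positive. If ‖L_c‖ < 1, the logarithmic series exhibits I ± L_c as norm limits of such exponentials. Hence I ± L_c are positive.

For a pure state φ of C, the positive functionals φ∘(I ± L_c) sum to 2φ. Thus φ∘L_c = φ(c)φ, and by scaling this holds for all c. In particular φ(a²) = φ(a)². Since pure states determine the order,

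$$-1\le a\le1\quad\Longrightarrow\quad 0\le a^2\le1.$$

By polarization the product is bounded, so it extends to the norm closure M of B. The displayed implication persists. A complete order-unit space with a unital Jordan product satisfying this implication is a JB-algebra [AS, Theorem 1.11].

### Step 6. Passage to A

We use standard facts about JBW-algebras from [AS, Chapter 2]. Let W ⊆ M\* be the norm closure of the restrictions of elements of V. It is invariant under the adjoints of the multiplications by B, hence by M. Its annihilator is therefore a weak\*-closed ideal in the JBW-algebra M\*\*. The quotient Z = W\* is a JBW-algebra.

Let π: Z → A be the adjoint of the restriction map V → W. It is normal, positive and injective, and it sends the class of m ∈ M to m. For b ∈ B, normality gives π(bz) = T_bπz.

Suppose πz ≥ 0, and write ℓ_b for multiplication by b on Z. Then

$$\pi\bigl(\exp(\ell_b)z\bigr)\ge0$$

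for b ∈ B, and hence for b ∈ M. It holds for all b ∈ Z by Kaplansky density and the joint σ-strong continuity of multiplication on bounded sets.

Let p be the support projection of the negative part z⁻. Take b = −t(1 − p) and let t → ∞. Then exp(ℓ_b)z tends to {p,z,p} = −z⁻. Thus πz⁻ = 0, and z ≥ 0.

So π is a unital order embedding, and hence an isometry. A normal isometry has weak\*-closed range. This range contains B, so π is onto and A is a JBW-algebra.

For each elliptic pair, T is multiplication by e. Therefore e² = e and U = 2T² − T = {e,·,e}. ∎

**Remark.** Theorem 2 has a norm version. In any complete order-unit space, define elliptic pairs without normality, and suppose that their units span a norm-dense subspace. Theorem 2 applies to the bidual. The original space is invariant under every T, so it is a JB-subalgebra.

This removes the hypothesis of positive squares from [N4, Corollary 1]. In that setting a dynamical correspondence makes the product commutative, so every T_e is an order derivation.

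## 3. Consequences for UCP spaces

**Proof of Theorem 1.** Put

$$R_t=t^2U_e+t(I-U_e-U_{e'})+U_{e'}.$$

Then R_sR_t = R_{st} and R_{exp s} = exp(2sT_e). Moreover,

$$\mu(R_tf)=t^2w+t\bigl(\mu(f)-w-w'\bigr)+w'.$$

An element of V that is nonnegative on E is a nonnegative multiple of a state in S. Hence (B−) is equivalent to positivity of all R_t with t > 0, as in [N3, Lemma 5]. Likewise (B+) is equivalent to positivity of all R_t with t < 0.

Since R_t = R_{−1}R_{−t}, condition 3 implies condition 2. Under condition 2, every (U_e,U_{e′}) is an elliptic pair, and Theorem 2 gives condition 1.

Under condition 1, μ({e,·,e})/μ(e) is a conditional probability. By uniqueness, U_e = {e,·,e}. Thus R_t is the quadratic representation of te + e′, which is positive for every real t. This gives condition 3. ∎

**Proof of Corollary 3.** Let M be the norm closure of lin E. By (A3), the *primitive* elements Σt_ke_k are dense in M. Here the e_k are nonzero orthogonal events with sum 1. Such an element has norm max|t_k|, and it is positive exactly when all t_k ≥ 0.

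Assume (A1). Then e ↦ T_e extends linearly to lin E, with T_xy = T_yx. A primitive element of norm at most one is a convex combination of elements e − e′, and ‖U_e − U_{e′}‖ ≤ 1. Hence ‖T_xy‖ ≤ ‖x‖‖y‖ for primitive x. By symmetry and approximation, this holds for all x, y ∈ lin E. The product therefore extends to M × M.

Since (Σt_ke_k)² = Σt_k²e_k, the space M is closed under squares and hence under products. Squares are positive, and x² ≤ ‖x‖x for x ≥ 0.

If a state φ of M vanishes at x ≥ 0, then φ(x²) = 0. By Cauchy–Schwarz, φ(T_ex) = 0. This property characterizes order derivations [EH]. So R_tf ≥ 0 for t > 0, which is (B−).

In all three cases A is therefore a JBW-algebra. Since squares of primitive elements are primitive, M is a weak\*-dense JB-subalgebra. Its interval [0,1] is the norm closure of conv E. By Kaplansky density, conv E is weak\*-dense in the interval [0,1] of A. By Milman's theorem, every projection lies in the weak\* closure of E. ∎

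**Example.** Fix a rank-two projection p on ℝ⁴. Let E consist of all projections except those within distance ¼ of p or p′, boundary included. Declare e ⊥ f when e + f ∈ E. Conditions (a)–(c) of [N1, §3] hold, so E is a system of events.

Call a unit vector u *good* if ‖pu‖ > ¼ and ‖p′u‖ > ¼. All projections onto subspaces of u^⊥ are then events. By Gleason's theorem, a state is given on the lines in u^⊥ by a quadratic form Q_u.

Choose three independent good vectors u_i. The forms Q_{u_i} agree on intersections, so they extend to one quadratic form Q on ℝ⁴. If a good u lies in none of the planes lin{u_i,u_j}, then Q_u − Q vanishes on three distinct planes in u^⊥, and hence on u^⊥. Every line is orthogonal to such a u, because its orthogonal complement meets the ranges of both p and p′. Thus all states are given by density matrices.

The events orthogonal to e′ span all symmetric matrices supported in e. Only rank three needs checking. There the projections a + e′, with a ≤ e of rank one, form a connected set of diameter 1. The two removed balls are disjoint, closed and of diameter at most ½, so a nonempty open set of these a survives.

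Hence Lüders conditioning is the unique conditioning, and E satisfies the conditions of Theorem 1. But E is not dense among the projections. Both (A2) and (A3) fail: p is not an event, although it is a spectral projection of efe for suitable e, f of rank three, and is a sum of two rank-one events.

## 4. Proof of Theorem 4

A *diagram* is a set of *atoms* covered by subsets of size three or four, called *blocks*, with no loops of length 2, 3 or 4. Distinct atoms in a common block are *neighbours*. An atom outside a block has at most one neighbour in it.

By Greechie's loop lemma [G], pasting the Boolean algebras of the blocks gives an orthomodular lattice. Its elements are 0, 1, the atoms, their complements, and the sums of two atoms in a four-element block. Two atoms are orthogonal exactly when they are neighbours. States are the nonnegative weights on atoms with sum one on each block. Orthogonal families of nonzero elements are finite, so the lattice is complete and all states are completely additive.

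The idea of forcing linear relations on states by adding blocks goes back to Shultz [S]. We must do this while preserving conditioning.

### Models

A *model* consists of a finite diagram, a finite-dimensional compact convex set K, and an affine function a: K → [0,1] for each atom a. These functions must sum to one on each block. We regard K as the base of a cone and extend affine maps linearly. Put F_a = {ξ ∈ K : a(ξ) = 0}. We require:

- **(M1)** For each atom a there is ω_a ∈ K with a(ω_a) = 1 at which only the neighbours of a vanish.
- **(M2)** If two atoms of a block B vanish at ξ, then ξ = Σ_{a∈B} a(ξ)ω_a.
- **(M3)** For each atom a there is a linear map R_a that sends K into the cone over F_a, fixes F_a pointwise, and satisfies b∘R_a = b for every neighbour b of a.

It follows that a = 1 only at ω_a, that the ω_a are distinct, and that 1∘R_a = 1 − a.

Choose a block B containing a, and let β_a be the mean of the ω_b with b ∈ B∖{a}. Then a is the only atom vanishing at β_a. Choose also β₀ ∈ K at which no atom vanishes, and put R₀ = I.

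To *extend* a model, we add blocks and replace K by its direct convex sum K′ with finitely many *pieces*, each a point or a square. The cone over K′ is thus the direct sum of the cones over the summands. Affine maps on K′ may be prescribed separately on each summand, and each F_a is the convex hull of its intersections with the summands.

We specify an affine retraction p: K′ → K and pull back old functions along p. We keep the old points ω_a, and require pR′_a = R_ap for old atoms. In both constructions below, at most one old atom vanishes at any point of a new piece. Hence (M2) persists for old blocks.

**Lemma 5.** *Let e be an atom or 0. Suppose x is affine, x∘R_e = x, and δ(1 − e) ≤ x ≤ (1 − δ)(1 − e) for some δ > 0. In some extension, x is the arithmetic mean of finitely many new atoms. These are neighbours of e if e ≠ 0.*

*Proof.* Add blocks {e,a_i,b_i,c_i} for 1 ≤ i ≤ N, omitting e if e = 0. For each new atom d add a point ω_d, with pω_d = β_e.

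On K put a_i = x and b_i = c_i = (1 − e − x)/2. At a point ω_d belonging to block i, give d the value 1 and the other atoms of that block the value 0. At this point, for j ≠ i, put

$$a_j=\frac{Nx(\beta_e)-a_i}{N-1},\qquad b_j=c_j=\frac{1-a_j}{2}.$$

For large N these values lie in (0,1). Also Σa_i = Nx throughout K′.

For a new atom d in a block B, the face F_d is the convex hull of the ω_b with b ∈ B∖{d}. This gives (M1) and (M2). For (M3), put R_dξ = Σ_{b∈B∖{d}} b(ξ)ω_b. Extend R_e by fixing the new points, and use R_ap for every other old atom. ∎

**Lemma 6.** *Suppose that e₁ + … + e_n = f₁ + … + f_n on K, where the e_i and f_i are atoms, with repetitions allowed. There is an extension in which every state of the diagram satisfies this equation.*

*Proof.*

**The diagram.** There are h > 0 and finite cubic bipartite graphs of arbitrarily large girth in which every vertex set Y has at least h·min(|Y|,|Yᶜ|) boundary edges. For example, take bipartite double covers of Morgenstern's cubic Ramanujan graphs [M].

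Fix r large in terms of n and h, and take such a graph G of sufficiently large girth. Cut n widely separated edges into half-edges, called *terminals*. Label the half attached to the left vertex of the i-th cut edge by e_i, and the other half by f_i.

Distances are measured between edges of the cut graph, with adjacent edges at distance 1. We may assume that terminals are more than 10r apart and that balls of radius 10r are trees.

The uncut edges are the new atoms, and the vertices are the new blocks. No short loop is created. Subtracting the block equations of the right vertices from those of the left vertices forces the required equation.

**Provisional values.** To *propagate* from an edge of value u means to give both next edges the value (1 − u)/2, and to continue outward. Each summand of K′ will have certain edges as *centres*. We propagate to distance r from each centre and give all remaining edges the value ⅓.

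On K, the centres are all the terminals, with the values of their labels.

For each new atom g, with blocks {g,a,b} and {g,c,d}, add two pieces:

- a point ω_g, at which g = 1, with propagation from g;
- a square Q_g with coordinates (s,s′) ∈ [⅓,⅔]², on which g = 0 and (a,b,c,d) = (s,1−s,s′,1−s′), with propagation from these four edges.

Choose a terminal nearest to g, and let e be its label. Let t be the value this terminal receives, which is ⅓ if it is farther than r from g. Then t < 1. Define

$$p\xi=t\omega_e+(1-t)\beta_e.$$

The centres of either piece are g and all the other terminals. Those terminals receive the values of their labels at pξ.

Centres are more than 5r apart. At distance k from a centre, with 1 ≤ k ≤ r, the value differs from ⅓ by at most (2/3)2^{−k}.

**Correction.** Fix a summand. The *defect* at a vertex is one minus the sum of the incident values. It has absolute value at most 2^{−r}. It vanishes except at the outer ends of edges at distance r from a centre. The left and right defects have equal sums, because the terminal values come from a point of K.

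Let Z consist of the cut edges and the edges within distance 4 of a centre. Then |Z| ≤ m, where m depends only on n. A component of G − Z with at most half the vertices has at most m/h vertices. The component of a vertex with nonzero defect has at least r − 4 vertices, as one sees by walking toward its centre. For large r, all defects therefore lie in one component.

Orient the edges from left to right. Regard left defects as supplies and right defects as demands. Let u(Y) count the boundary edges of Y outside Z. If u(Y) = 0, the net supply in Y is zero. Otherwise

$$(m+1)u(Y)\ge u(Y)+m\ge h\min(|Y|,|Y^c|).$$

By the max-flow min-cut theorem, any balanced defect of sup norm η on that component can be removed by changing the values outside Z by at most η(m + 1)/h.

On the fixed summand, the defects depend affinely on the point and span a space of dimension at most 2n + 3. Correct the vectors of an Auerbach basis of this space and extend linearly. For large r, this gives an affine correction of size at most 1/36.

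All block sums now equal one, and:

- **(P1)** values within distance 4 of a centre, and all terminal values, are unchanged;
- **(P2)** values at distance at least 3 from every centre lie in [2/9,4/9].

**(M1) and (M2).** All values lie in [0,1]. For g as above, (P1) and (P2) give

$$F_g=\operatorname{conv}\bigl(Q_g\cup\{\omega_a,\omega_b,\omega_c,\omega_d\}\bigr).$$

Here, for a terminal, ω means the old point belonging to its label. On the new pieces, an old atom e vanishes only at the points ω_g with g a neighbour of e. This proves (M1).

The atom a is positive on Q_g and equals ½ at ω_c and ω_d. Hence F_g ∩ F_a = {ω_b}. Any two atoms of a new block include a new atom, so (M2) follows.

**(M3) for a new atom g.** Define R_g on each summand according to three cases.

1. If g is a centre, let R_g kill ω_g and fix Q_g.
2. If g has distance 1, 2 or 3 from a centre, the two edges at its far end have equal values, by (P1). Call them c and d, and put R_gξ = a(ξ)ω_a + b(ξ)ω_b.
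3. Otherwise a, b, c, d take values in [2/9,4/9]. Let R_gξ be 1 − g(ξ) times the point of Q_g with coordinates (a/(a+b), c/(c+d)).

Each formula is affine on its summand and preserves a, b, c, d. Together they fix F_g.

**(M3) for an old atom e.** Keep R_e on K. It preserves the new neighbours of e, since these equal (1 − e)/2 there.

Suppose the chosen nearest terminal of a piece has label e and block {e,a,b}. On that piece put

$$R'_e\xi=a(\xi)\omega_a+b(\xi)\omega_b.$$

Then pR′_eξ = (1 − t)β_e = R_epξ. So the old neighbours of e are preserved, as are a and b. Every other new neighbour of e has value (1 − t)/2 at both ξ and R′_eξ.

On all other pieces put R′_e = R_ep. There every terminal labelled e is a centre, so its neighbours again equal (1 − e)/2. The resulting map fixes the enlarged face F_e. ∎

### The limit

Start with K₀ and the empty diagram. Make a sequence of extensions, with convex sets K_j, arranging that each of the following tasks is eventually performed:

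- **(a)** For each stage j and each atom e of that stage, and also for e = 0, apply Lemma 5 to a finite spanning set of {x ∈ Aff(K_j) : x∘R_e = x}. Suitable elements are y∘R_e with 0 < y < 1.
- **(b)** Apply Lemma 5, with e = 0, to every rational combination x of atoms and 1 that satisfies 0 < x < 1.
- **(c)** Apply Lemma 6 to every valid equation of the stated form.

There are only countably many tasks, and their hypotheses persist under extension.

Let E be the lattice of the union of the diagrams. Put L = ⋃Aff(K_j), and let K_∞ be the inverse limit of the K_j. By (a), L is spanned by the atoms. The points ω_a, the maps R_a and conditions (M1)–(M3) pass to K_∞. The set K₀ is a face and an affine retract of K_∞.

**The states of E are exactly the points of K_∞.** Each point of K_∞ gives a state and is determined by it. Conversely, let μ be a state of E.

By (a), there are blocks of both sizes. Adding integer multiples of their block equations converts any valid relation Σm_aa = k, with integers m_a and k, into one with k = 0 and Σm_a = 0. By (c), μ respects this relation. Hence μ extends to a ℚ-linear functional on the rational span of the atoms.

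By (b), this functional takes values in [0,1] on elements with 0 < x < 1. It is therefore bounded, and extends to a positive unital linear functional on L. That functional is a point of K_∞.

**The state space is strong.** Suppose that μ(e) = 1 implies μ(f) = 1. For atoms a ≤ e and b ≤ f′, we get b(ω_a) = 0, so a ⊥ b by (M1). Hence e ≤ f. In particular, states separate events.

**Conditional probabilities exist and are unique.** Conditioning on 1 is trivial. Suppose e is the sum of a subset I of a block, with at least two atoms of the block omitted. By (M2), the unique conditional probability of μ under e is

$$\frac1{\mu(e)}\sum_{a\in I}\mu(a)\omega_a.$$

The remaining case is e = a′ for an atom a. By (M3), R_aμ/μ(a′) is a conditional probability. Any conditional probability ν lies in F_a, so ν(x) = ν(x∘R_a) for all x ∈ L. By (a), x∘R_a is a linear combination of neighbours of a. The values of ν on these are prescribed, so ν is unique.

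**Third-order interference occurs.** Take a block {a,b,c} created by Lemma 5 with e = 0. For μ ∈ K₀, Sorkin's third-order term [N2, §4] for this block is the functional

$$\mu-(R_a+R_b+R_c)\mu+\sum_{d\in\{a,b,c\}}\mu(d)\omega_d.$$

At the stage where the block is created, this equals μ − Σμ(d)ω_d. It is nonzero because the ω_d lie in new direct summands. Since the atoms span L, it is nonzero on some event.

**A is not a JBW-algebra when K₀ = [−1,1]².** The two coordinates pull back to elements x, y ∈ A of norm one. The vertices give states μ_{st}, for s, t = ±1, such that

$$\mu_{st}(x)=s,\qquad \mu_{st}(y)=t,\qquad \mu_{++}+\mu_{--}=\mu_{+-}+\mu_{-+}.$$

In a JB-algebra we would have 0 ≤ μ_{st}((x − s1)²) = μ_{st}(x²) − 1 ≤ 0. Cauchy–Schwarz would then give μ_{st}(x∘y) = st. Evaluating the last displayed identity at x∘y gives 2 = −2, a contradiction. ∎
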